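# Nonlocal mutual friction and thermal damping of Kelvin waves in quantum turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thermal dissipation of quantized vortices as a function of length scale, for a Bose superfluid at temperatures $T\ll mc^2$. For a tangle of arbitrary shape, phonon scattering gives a nonlocal friction law with an explicit kernel and no adjustable parameter. The usual local law holds only above the thermal length $\hbar c/T$, and the dissipation obeys a bound that is independent of the curvature of the lines. For Kelvin waves we sum all damping channels of lowest order and obtain the mutual friction coefficient as a function of both wave number and temperature. With increasing wave number it first drops below its straight-line value, and then rises to about $0.89\,mc^2/T$ times that value.

---

How the energy of a vortex tangle turns into heat is a basic question in quantum turbulence (QT) [1]. A cascade carries this energy through many length scales, so a theory of dissipation has to specify the scales on which it acts as well as its strength.

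Kobayashi and Tsubota addressed this question by integrating the coupled Gross-Pitaevskii (GP) and Bogoliubov-de Gennes equations numerically [2]. They found that dissipation spreads from the core scale to larger scales as the temperature rises, and they extracted the mutual friction coefficients of a straight vortex. The friction on a vortex with structure on a given scale was left undetermined.

In superfluid $^4$He, friction is usually taken to be local along the line [3]. A Kelvin wave of frequency $\omega_k$ then loses energy at the rate $2\alpha\omega_k$, with the same $\alpha$ for every wave number $k$. Theories of the Kelvin-wave cascade at finite temperature adopt this rate [4]. The phonon part of $\alpha$ for a straight line, proportional to $T^5$, goes back to Pitaevskii and Iordanskii [5], and Thompson and Stamp treated its frequency dependence in two dimensions [6]. Fetter studied phonon scattering that creates or absorbs Kelvin quanta, or kelvons [7]. Kozik and Svistunov showed that his amplitude is incomplete for a free vortex, and they calculated sound emission by kelvon pairs at $T=0$ [8]. Endlich and Nicolis formulated the coupling of sound to a general vortex flow [9]. At high temperatures, simulations with a viscous normal fluid show a scale-dependent damping of Kelvin waves [10].

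For atomic Bose-Einstein condensates (BECs), $\alpha$ has been obtained from scattering theory [11], from simulations [12], and from reservoir theory [13,14]. The most recent treatment, by Krause and Bradley [14], couples the condensate density to a uniform Bogoliubov bath through a kernel that contains the Bose factor at half the transferred wave number. It yields a local coefficient for point vortices. It does not contain the coupling of the bath to the circulating flow, which dominates at low temperatures.

In this work we obtain three results for the phonon regime. The first is the friction law for an arbitrary tangle, Eqs. (7) and (8). The second is a pair of bounds on the resulting dissipation, Eqs. (14) and (15), which the local law violates. The third is the coefficient $\alpha(k,T)$ of a Kelvin wave, Eq. (23), which departs from the local value by factors that become arbitrarily small and arbitrarily large as $T\to0$. The two interaction vertices that we use are known [8,9], and we rederive them in a common set of variables. To our knowledge, the three results are new. They are leading-order results of perturbation theory, with corrections estimated by power counting.

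We consider a uniform condensate with number density $n$, mass density $\rho=mn$, sound speed $c$, and circulation quantum $\kappa=2\pi\hbar/m$. With $k_B=1$, we define

$$
\xi=\frac{\hbar}{mc},\qquad k_T=\frac{T}{\hbar c},\qquad \tau=k_T\xi=\frac{T}{mc^2}\ll1 . \tag{1}
$$

The symbol $\Lambda$ denotes the logarithm of the relevant length divided by $\xi$. We work to first order in the Bogoliubov parameter $1/n\xi^3$, which equals $(4\pi)^{3/2}\sqrt{na_s^3}$ for scattering length $a_s$. At this order the phonons are ballistic.

Write the GP field as $\sqrt{\varrho/m}\,e^{im\theta/\hbar}$, with velocity $\mathbf v=\nabla\theta$. Outside the cores the Lagrangian is $-\int d^3x\,\varrho\,[\dot\theta+v^2/2+e(\varrho)]$, where $e$ is the internal energy per unit mass. Following the idea of Ref. [9], we describe compression by a displacement $\boldsymbol\eta=\nabla\phi$. We set $\mathbf x=\mathbf y+\boldsymbol\eta(\mathbf y,t)$ and $\varrho\,d^3x=\rho\,d^3y$. The strain $S_{ij}=\partial_i\eta_j$ is symmetric.

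In the coordinates $\mathbf y$, let the vortex lines be $\mathbf s$, with unit tangent $\mathbf t$ and Biot-Savart velocity field $\mathbf u$. The phase $\Theta(\mathbf y,t)=\theta(\mathbf x,t)$ satisfies

$$
\dot\Theta=\dot\theta+\dot{\boldsymbol\eta}\cdot\mathbf v,\qquad
\nabla\Theta=(1+S)\mathbf v=\mathbf u+\nabla(\dot\phi+\psi),
$$

where the last equality defines a single-valued field $\psi$. Completing the square in $\mathbf v$ gives

$$
L=L_M+\rho\int d^3y\left[\frac{\dot{\boldsymbol\eta}^2}{2}-e-\frac12\left|(1+S)^{-1}\left(\mathbf u+\frac{\mathbf p}{\rho}+\nabla\psi\right)\right|^2\right]. \tag{2}
$$

Here $\mathbf p=-\rho S\dot{\boldsymbol\eta}$ is the phonon momentum density. The term $L_M=-\rho\int\dot\Theta$ is the usual Magnus term, whose variation is $\rho\kappa\oint ds\,\delta\mathbf s\cdot(\mathbf t\times\dot{\mathbf s})$.

The field $\psi$ has no dynamics and is fixed by minimizing the last integral. Since $\nabla\cdot\mathbf u=0$, it does not contribute at first order in $S$ or $\mathbf p$. We obtain the vortex energy $E=\frac\rho2\int u^2$, the phonon Hamiltonian, and the interactions

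$$
H_1=-\rho\int d^3y\;\mathbf u\cdot S\mathbf u,\qquad H_2=\int d^3y\;\mathbf u\cdot\mathbf p . \tag{3}
$$

The oscillation of the lines in the sound field is already included, because their physical position is $\mathbf s+\boldsymbol\eta(\mathbf s)$. The cores respond adiabatically and add a strain-dependent energy of order $\rho\kappa^2$ per unit length [15].

Phonon scattering is dominated by $H_2$. Let $q$ be the phonon wave number and $Q\lesssim 2q$ the transferred wave number. Since $p\sim\rho cS^2$, the vertex $H_2$ has size $\rho c\kappa S^2/Q$ per unit length of line. There are three kinds of correction.

- The $u^2S^2$ terms, the core terms, and $H_1$ combined with the cubic phonon vertex all have size $\rho\kappa^2\Lambda S^2$. They are smaller by $Q\xi\Lambda$.
- Iterating $H_2$ costs a factor $\kappa q/c\sim q\xi$.
- Two vertices $H_1$ joined by a virtual kelvon, with energy denominator $\hbar cq$, are smaller by $(q\xi\Lambda)^2$.

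Thus, when $\tau\to0$ with the configuration fixed in units of $1/k_T$, the relative corrections are $O(\tau\Lambda)$. In the same limit the frequencies $\Omega$ of the vortex motion satisfy $\hbar\Omega/T=O(\tau\Lambda)$.

To find the dissipation at wave number $Q$, we quantize the displacement in a volume $V$:

$$
\boldsymbol\eta=\sum_{\mathbf q}\sqrt{\frac{\hbar}{2\rho Vcq}}\;\hat{\mathbf q}\,\left(a_{\mathbf q}e^{i\mathbf q\cdot\mathbf y}+{\rm h.c.}\right). \tag{4}
$$

Let $\tilde{\mathbf u}(\mathbf Q)=\int d^3y\,\mathbf u\,e^{-i\mathbf Q\cdot\mathbf y}$. The matrix element of $H_2$ for $\mathbf q\to\mathbf q'=\mathbf q+\mathbf Q$ is $M/V$, where

$$
M=\frac\hbar2\sqrt{qq'}\,(\hat{\mathbf q}\cdot\hat{\mathbf q}')\,(\hat{\mathbf q}+\hat{\mathbf q}')\cdot\tilde{\mathbf u}(\mathbf Q). \tag{5}
$$

This is the known amplitude for the scattering of sound by vorticity [9,16].

Let $\mathsf P=1-\hat{\mathbf Q}\hat{\mathbf Q}$ be the transverse projector and $N(q)=1/(e^{q/k_T}-1)$. A flow proportional to $e^{-i\Omega t}$ induces the response $\mathsf P\langle\tilde{\mathbf p}\rangle=-(\chi'+i\chi'')\tilde{\mathbf u}$, with

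$$
\chi''|\tilde{\mathbf u}|^2=\pi\int\frac{d^3q}{(2\pi)^3}\,|M|^2\,[N(q)-N(q')]\,\delta(\hbar\Omega+\hbar cq-\hbar cq'). \tag{6}
$$

For $\Omega\ll cQ$ and $\hbar\Omega\ll T$, the bracket is $-N'(q)\Omega/c$, and we may put $q'=q$ elsewhere. With $z=Q/2q$, we then have $\hat{\mathbf q}\cdot\hat{\mathbf q}'=1-2z^2$. The average of $|\mathbf q\cdot\tilde{\mathbf u}|^2$ over rotations about $\mathbf Q$ is $q^2(1-z^2)|\tilde{\mathbf u}|^2/2$. The integral of $\delta(q'-q)$ over the directions of $\mathbf q$ is $2\pi/Q$ for $q>Q/2$, and zero otherwise. Hence $\chi''=\Omega\gamma(Q)$, where

$$
\boxed{\;\gamma(Q)=\frac{\hbar}{8\pi c^2Q}\int_{Q/2}^\infty dq\;q^4\,[-N'(q)]\;h\!\left(\frac{Q}{2q}\right)\;} \tag{7}
$$

and

$$
h(z)=(1-z^2)(1-2z^2)^2=1-5z^2+8z^4-4z^6 .
$$

The kernel is positive. For $Q\ll k_T$ it equals $3\pi\rho_n/4cQ$, where $\rho_n=2\pi^2\hbar k_T^4/45c$ is the normal density. For $Q\gg k_T$ it decays as $Q^2e^{-Q/2k_T}$, because only phonons with $q>Q/2$ can take up the momentum. The same threshold appears in the density kernel of Ref. [14].

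We now turn this response into an equation of motion. A displacement of the lines changes the flow by $\delta\mathbf u=\mathsf P[\delta\mathbf s\times(\nabla\times\mathbf u)]$. Therefore

$$
\delta(E+H_2)=\kappa\oint ds\;\delta\mathbf s\cdot[\mathbf t\times(\rho\mathbf u+\mathsf P\mathbf p)].
$$

Equating this to the variation of $L_M$ gives $\dot{\mathbf s}=\mathbf u+\mathsf P\mathbf p/\rho$, up to a tangential velocity. The reactive part of $\langle\mathbf p\rangle$ gives nondissipative corrections of order $\rho_n/\rho$, including the Iordanskii force [5], and we omit it. If the phonon gas drifts with a small velocity $\mathbf v_n$, the factor $\Omega$ from the bracket in Eq. (6) becomes $\Omega-\mathbf Q\cdot\mathbf v_n$. The dissipative part then gives

$$
\boxed{\;\dot{\mathbf s}=\mathbf u(\mathbf s)+\mathbf v_f(\mathbf s),\qquad
\tilde{\mathbf v}_f(\mathbf Q)=\frac{\kappa\gamma(Q)}{\rho}\,\mathsf P\oint ds\,(\dot{\mathbf s}-\mathbf v_n)\times\mathbf t\;e^{-i\mathbf Q\cdot\mathbf s}.\;} \tag{8}
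$$

No expansion in the distortion of the lines has been made. Friction advects all the lines with a single divergence-free field $\mathbf v_f$, which is smooth on the scale $1/k_T$.

For a straight line, $\mathsf P$ averages to $1/2$ in the plane normal to $\mathbf t$. Equation (8) then reduces to the local form $\mathbf v_f=\alpha_0\,\mathbf t\times(\mathbf v_n-\dot{\mathbf s})$. Using $\int_0^1h\,dz=38/105$ and $\int_0^\infty q^j(-N')\,dq=j!\,\zeta(j)k_T^j$, we recover the $T^5$ law [5]:

$$
\alpha_0=\frac{\kappa}{4\pi\rho}\int_0^\infty Q\gamma\,dQ=\frac{19\zeta(5)}{7\pi^2}\frac{\hbar\kappa k_T^5}{\rho c^2}=\frac{38\zeta(5)}{7\pi}\frac{\tau^5}{n\xi^3}. \tag{9}
$$

From here on we take $\mathbf v_n=0$, so that $\rho\tilde{\mathbf v}_f=\gamma\,\partial_t\tilde{\mathbf u}$. With a constant in place of $\gamma$, this is the artificial advection that Vallis, Carnevale and Young introduced to relax Euler flows [17]. Antisymmetry of the triple product gives the dissipated power

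$$
W=-\dot E=\rho\kappa\oint ds\;\mathbf v_f\cdot(\mathbf u\times\mathbf t)=\int\frac{d^3Q}{(2\pi)^3}\,\gamma(Q)\,|\partial_t\tilde{\mathbf u}|^2 . \tag{10}
$$

In the last step we replaced $\mathbf u$ by $\dot{\mathbf s}$, which leaves the triple product unchanged.

The nonlocality strongly affects small vortices. Consider a ring of radius $R$ moving along its axis with speed $U$, and let $\vartheta$ be the angle between $\mathbf Q$ and the axis. The line integral in Eq. (8) has magnitude $2\pi RU|J_1(QR\sin\vartheta)|$ and points along the projection of $\mathbf Q$ on the plane of the ring. The projector multiplies its square by $\cos^2\vartheta$. Thus $W=BU^2$, with the drag coefficient

$$
B=\kappa^2R^2\int_0^\infty dQ\,Q^2\gamma(Q)\int_0^\pi d\vartheta\,\sin\vartheta\cos^2\vartheta\,J_1^2(QR\sin\vartheta). \tag{11}
$$

For $k_TR\gg1$ we replace $J_1^2(x)$ by its mean $1/\pi x$ and obtain the local value $B_0=2\pi R\rho\kappa\alpha_0$. For $k_TR\ll1$ we use $J_1(x)\simeq x/2$ and $\int_0^1z^3h\,dz=1/60$, which give

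$$
B=\frac{\kappa^2R^4I}{15}\simeq16\,(k_TR)^3B_0,\qquad I=\int_0^\infty Q^4\gamma\,dQ=\frac{32\pi^7\hbar k_T^8}{225c^2}. \tag{12}
$$

The impulse balance is $2\pi\rho\kappa R\dot R=-BU$, with $U=\kappa\Lambda/4\pi R$. A small ring therefore obeys $\dot R\propto-T^8\Lambda R^2$. Its contraction slows down, whereas the local law makes it accelerate.

Equation (11) is the leading term at fixed $k_TR$, and it omits resonant scattering by vibrations of the ring. A quadrupole resonance has a width of order $(U/R)(U/c)^5$ and adds a drag of order $T/c^2$ times that width. We therefore estimate that the omission is harmless for $k_TR\gg\tau^{4/11}$, up to logarithms.

The weak scattering loss of small structures is a general property of Eq. (8). The Biot-Savart motion obeys Euler's equation, $\rho\,\partial_t\tilde{\mathbf u}=-i\mathsf P\tilde\Pi\mathbf Q$. Here $\Pi=\rho\mathbf u\mathbf u$, apart from a core stress of relative size $1/\Lambda$. The middle expression in Eq. (10) is the $\gamma$-weighted scalar product of this Euler acceleration with the full $\partial_t\tilde{\mathbf u}$. The Cauchy-Schwarz inequality therefore gives

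$$
W\le\frac1{\rho^2}\int\frac{d^3Q}{(2\pi)^3}\,\gamma(Q)\,Q^2\,|\mathsf P\tilde\Pi\hat{\mathbf Q}|^2 . \tag{13}
$$

Split $\mathbf u$ into components parallel and perpendicular to $\mathbf Q$. Then $|\mathsf P\tilde\Pi\hat{\mathbf Q}|\le\rho\int|u_\parallel||u_\perp|\le E$. To logarithmic accuracy, every tangle of finite energy thus satisfies

$$
W\le\frac{I E^2}{2\pi^2\rho^2}=\frac{16\pi^5}{225}\,\frac{\hbar k_T^8}{\rho^2c^2}\,E^2 . \tag{14}
$$

A small ring has $E=\rho\kappa^2R\Lambda/2$, and by Eq. (12) it attains $1/30$ of this bound. The powers of $E$ and $T$ are therefore sharp.

For an extended tangle, divide space into cubes of side $1/k_T$, labeled by $\mathbf j\in\mathbb Z^3$ and containing energies $E_{\mathbf j}$. The right side of Eq. (13) is a quadratic form in $\Pi$. Its Fourier multiplier is $Q\gamma(Q)$ times a homogeneous function of degree one that is smooth away from $\mathbf Q=0$.

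Because $N'$ has an even Laurent series, $Q\gamma$ is smooth on $[0,\infty)$. It also decays exponentially, together with its derivatives. In units with $k_T=1$, five integrations by parts show that a smooth dyadic shell $Q\sim\lambda$ contributes at most a constant times $\lambda^4e^{-\lambda/8}(1+\lambda r)^{-5}$ to the real-space kernel. The sum over shells is bounded by a constant times $(1+r)^{-4}$, which is summable over $\mathbb Z^3$.

The integral of $|\Pi|$ over a cube is at most a constant times $E_{\mathbf j}$. Using $2E_{\mathbf j}E_{\mathbf j'}\le E_{\mathbf j}^2+E_{\mathbf j'}^2$, we obtain

$$
W\le C\,\frac{\hbar k_T^8}{\rho^2c^2}\sum_{\mathbf j}E_{\mathbf j}^2 , \tag{15}
$$

where $C$ is a pure number. The local law instead gives $W=\alpha_0\rho\kappa\oint|\dot{\mathbf s}\times\mathbf t|^2ds$, which grows with the mean square curvature even when the $E_{\mathbf j}$ stay bounded. Equation (15) shows that the loss by phonon scattering cannot be increased indefinitely by wrinkling the lines.

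Next we calculate the mutual friction coefficient of a small Kelvin wave on a line that is otherwise in thermal equilibrium. For a displacement $\mathbf X=(X,Y)$ with wave number $k\ll1/\xi$, the energy per unit length is $\rho\kappa\omega_k|\mathbf X|^2/2$, where $\omega_k\simeq\kappa\Lambda k^2/4\pi$. We define $\alpha(k,T)=\Gamma/2\omega_k$, where $\Gamma$ is the relaxation rate of the energy of the mode.

At first order in $1/n\xi^3$, damping comes from processes with three quanta. Thermal kelvons must be counted among them.

- A vertex with three kelvons is forbidden by rotational symmetry about the line.
- Decay of a kelvon into two phonons is forbidden because $\omega_k<ck$.
- Emission or absorption of a phonon by a surviving kelvon requires $|\omega_{k'}-\omega_k|\ge c|k'-k|$. This is impossible for wave numbers much smaller than $1/\xi$.

Processes involving wave numbers of order $1/\xi$, or gapped core modes, are exponentially rare in $1/\tau$. The weak $u^2S^2$ term can bind phonons to the line, but only within an exponentially large radius, so these states have negligible weight. Two channels remain:

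$$
\text{(i)}\ \ \text{kelvon}+\text{phonon}\leftrightarrow\text{phonon},\qquad
\text{(ii)}\ \ \text{kelvon}+\text{kelvon}\leftrightarrow\text{phonon}.
$$

Channel (i) follows from Eq. (10). To first order in $\mathbf X$, the source in Eq. (8) is $\dot{\mathbf X}\times\hat{\mathbf z}$, and $|Q_z|=k$. Averaged over the azimuth of $\mathbf Q$, the projector multiplies its square by $(1+k^2/Q^2)/2$. Dividing $W$ by the energy of the wave, we find

$$
\frac{\Gamma_1}{2\omega_k}=\frac{\kappa}{4\pi\rho}\int_k^\infty dQ\;Q\gamma(Q)\left(1+\frac{k^2}{Q^2}\right). \tag{16}
$$

We insert Eq. (7), exchange the integrations, and put $\sigma=k/2q$. The inner integral is $\int_\sigma^1h(z)(1+\sigma^2/z^2)\,dz=\frac{38}{105}\,g(\sigma)$, where

$$
g(\sigma)=1-\frac{217\sigma^2-350\sigma^3+224\sigma^5-72\sigma^7}{19}.
$$

Hence

$$
\Gamma_1=2\alpha_0\omega_kF(k/k_T),\qquad
F(x)=\frac1{120\zeta(5)}\int_{x/2}^\infty\frac{y^5\,g(x/2y)}{4\sinh^2(y/2)}\,dy . \tag{17}
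$$

The $\sigma^2$ term of $g$ determines the behavior at small $x$. The form $g\simeq\frac{105}{19}(1-\sigma)^2$ near $\sigma=1$ determines the behavior at large $x$:

$$
F\simeq1-\frac{217\zeta(3)}{1520\zeta(5)}\,x^2\quad(x\to0),\qquad
F\simeq\frac{7x^3e^{-x/2}}{608\zeta(5)}\quad(x\to\infty). \tag{18}
$$

This calculation assumed $\hbar\omega_k\ll T$, which fails only for $k/k_T\gtrsim(\tau\Lambda)^{-1/2}$. There the exact threshold $q\ge(k-\omega_k/c)/2$ in Eq. (6) makes channel (i) exponentially smaller than channel (ii). The total rate is therefore unaffected.

In channel (ii) the phonon has $q\simeq2\omega_k/c\ll k$. The second kelvon thus has a wave number close to $-k$, and the strain is uniform on the scale of the wave. By rotational symmetry, only the traceless transverse part of $S$ can annihilate two kelvons.

Such a strain leaves the density unchanged and turns the physical displacement into $(1+S)\mathbf X$. The energy per unit length changes by $\rho\kappa\omega_k\,\mathbf X\cdot S\mathbf X$. This fixes the relevant part of $H_1$, including the core contribution:

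$$
H_1=\frac{\rho\kappa\omega_k}{4}\int dz\,\left[(S_{xx}-S_{yy}-2iS_{xy})(X+iY)^2+{\rm h.c.}\right]. \tag{19}
$$

On a line of length $\ell$, we have $X+iY=\sqrt{2\hbar/\rho\kappa\ell}\,\sum_kb_ke^{ikz}$, where $b_k$ annihilates a kelvon. Consider two distinct kelvons that produce a phonon at an angle $\vartheta$ to the line. By Eq. (4), the matrix element has magnitude $\hbar\omega_k\sqrt{\hbar q/2\rho Vc}\,\sin^2\vartheta$. The angular mean of $\sin^4\vartheta$ is $8/15$, so the golden rule gives the rate constant

$$
w_k=2\pi\omega_k^2\int\frac{d^3q}{(2\pi)^3}\,\frac{\hbar q\sin^4\vartheta}{2\rho c}\,\delta(cq-2\omega_k)=\frac{32\hbar\omega_k^5}{15\pi\rho c^5}. \tag{20}
$$

As a check, $\dot n_k=-w_kn_k^2$ is exactly the zero-temperature result in Eq. (24) of Ref. [8], with the core length there set equal to $\xi$.

At finite temperature the kelvon occupation obeys

$$
\dot n_k=-w_k\left[n_kn_{-k}(1+N)-(1+n_k)(1+n_{-k})N\right], \tag{21}
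$$

where $N$ is the phonon occupation at frequency $2\omega_k$. The coefficient of $n_k$ is $-w_k(n_{-k}-N)$. With thermal values for both partners,

$$
\Gamma_2=w_k\left[\frac1{e^{\hbar\omega_k/T}-1}-\frac1{e^{2\hbar\omega_k/T}-1}\right]=\frac{16\hbar\omega_k^5}{15\pi\rho c^5\sinh(\hbar\omega_k/T)} . \tag{22}
$$

Pair annihilation is nonlinear at $T=0$. At finite temperature it gives a linear damping, because the counterpropagating kelvon is supplied thermally.

Adding the two channels, we obtain

$$
\boxed{\;\alpha(k,T)=\frac{1}{\pi n\xi^3}\left[\frac{38\zeta(5)}{7}\,\tau^5\,F\!\left(\frac{k}{k_T}\right)+\frac{8}{15}\,\tau^4\,\frac{(\hbar\omega_k/T)^4}{\sinh(\hbar\omega_k/T)}\right].\;} \tag{23}
$$

This holds from $k\to0$ up to frequencies $\hbar\omega_k$ of order $T$, with relative corrections of order $\max(k,k_T)\,\xi\Lambda$. It has three regimes.

- For $k\ll k_T$, the local value $\alpha_0$ is recovered.
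- For $x=k/k_T\gg1$ and $\hbar\omega_k\ll T$, we have $\alpha/\alpha_0\simeq F(x)+0.012\,\tau^2\Lambda^3x^6$. At $x=4\ln(1/\tau)$ this is $O(\tau^2\ln^9(1/\tau))$, which tends to zero with $\tau$.
- For $\hbar\omega_k\sim T$, the second term dominates. The function $y^4/\sinh y$ has its maximum, $9.38$, at $y\simeq4.0$.

The maximum of the friction coefficient is therefore

$$
\alpha_{\max}\simeq1.59\,\frac{\tau^4}{n\xi^3}\simeq0.89\,\frac{mc^2}{T}\,\alpha_0 . \tag{24}
$$

It scales as $T^4$, one power of $T$ lower than the straight-line coefficient.

Because of the logarithms, the minimum is deep only at very small $\tau$, and the maximum should be easier to observe. Neither vertex depends on the equation of state, so the rates also describe the lowest-order exchange of energy with phonons in pure $^4$He once rotons are frozen out. At $0.1$ K they give $1/k_T\simeq18$ nm and $\alpha_{\max}\simeq240\,\alpha_0$. The last figure is only indicative, since $k\xi\sim0.1$ at the maximum.

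These results also bear on the absence of large-scale dissipation at the lowest temperature of Ref. [2]. In the units of that work, $T=0.01T_c$ corresponds to $k_T\simeq0.05$, while the smallest nonzero wave number of the box is about $1.6$. The thermal phonons responsible for Eq. (7) do not fit in that box. In a large system, the scale that limits friction by scattering is $\hbar c/T$, which is much larger than the core.

We have kept the phonon gas in equilibrium. On scales beyond its mean free path it must be treated as a viscous fluid that the vortices can drag along [10]. Our formulas also do not cover $T\gtrsim mc^2$, where thermal excitations resolve the core. In a strongly excited cascade, channel (ii) must be used in the nonlinear form of Eq. (21). The bounds (14) and (15) concern scattering only, and do not limit this emission of sound.

In conclusion, mutual friction in the phonon regime is a nonlocal advection of the vortex lines, with the explicit kernel (7). It reduces to the conventional law on large scales and is strongly suppressed below the thermal length. Shorter Kelvin waves are damped instead by annihilation with thermal kelvons. The two processes give the full lowest-order coefficient $\alpha(k,T)$, which is not monotonic in $k$ and whose maximum exceeds the straight-line value by a factor of order $mc^2/T$.

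---

[1] R. J. Donnelly, *Quantized Vortices in Helium II* (Cambridge University Press, 1991).

[2] M. Kobayashi and M. Tsubota, Phys. Rev. Lett. **97**, 145301 (2006).

[3] H. E. Hall and W. F. Vinen, Proc. R. Soc. A **238**, 215 (1956); K. W. Schwarz, Phys. Rev. B **31**, 5782 (1985).

[4] L. Boué, V. S. L'vov, and I. Procaccia, arXiv:1205.0461.

[5] L. P. Pitaevskii, Sov. Phys. JETP **8**, 888 (1959); S. V. Iordanskii, Sov. Phys. JETP **22**, 160 (1966); E. B. Sonin, Phys. Rev. B **55**, 485 (1997).

[6] L. Thompson and P. C. E. Stamp, arXiv:1110.6386.

[7] A. L. Fetter, Phys. Rev. **186**, 128 (1969).

[8] E. Kozik and B. Svistunov, Phys. Rev. B **72**, 172505 (2005), arXiv:cond-mat/0505020; see also their review, arXiv:0904.1379.

[9] S. Endlich and A. Nicolis, arXiv:1303.3289.

[10] S. Scollo, L. Galantucci, and G. Krstulovic, arXiv:2601.18337.

[11] P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A **60**, R1779 (1999).

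[12] N. G. Berloff and A. J. Youd, arXiv:0704.1971; B. Jackson, N. P. Proukakis, C. F. Barenghi, and E. Zaremba, arXiv:0809.4400; G. Krstulovic and M. E. Brachet, arXiv:2305.00236.

[13] Z. Mehdi, J. J. Hope, S. S. Szigeti, and A. S. Bradley, arXiv:2205.04065.

[14] N. A. Krause and A. S. Bradley, arXiv:2612.32175.

[15] B. Horn, A. Nicolis, and R. Penco, arXiv:1507.05635.

[16] F. Lund and C. Rojas, Physica D **37**, 508 (1989).

[17] G. K. Vallis, G. F. Carnevale, and W. R. Young, J. Fluid Mech. **207**, 133 (1989).
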